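\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\Rem}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[H\'enon problem for the fractional $m$-Laplacian]{The sharp exponent for the H\'enon equation with the fractional $m$-Laplacian. A Liouville theorem and its optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
$$(-\Delta_m)^s u=|x|^\alpha u^p\quad\text{in }\R^N,$$
with $0<s<1<m$, $N>sm$ and $\alpha>-sm$. We show that it has no positive stationary weak solution when
$$m-1<p<p^*_\alpha:=\frac{m(N+\alpha)}{N-sm}-1.$$
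No symmetry, decay, continuity or local boundedness is assumed. Stationarity is not needed if $\alpha\le0$, and it is automatic for locally bounded solutions if $s>\frac12-\frac1m$. The exponent is optimal for all values of the parameters. This extends the theorem of Barrios and Quaas, which concerns $m=2$ and locally bounded solutions.
\end{abstract}

\maketitle

\section{Introduction}

Integro-differential operators model diffusion with long range interactions, and they become nonlinear when the interaction energy is not quadratic. As in the second order theory, Liouville theorems for them are the input of blow-up arguments, and they identify the exponents for which a priori bounds can be expected.

This paper deals with positive solutions of
\begin{equation}\label{Henon}
(-\Delta_m)^s u=|x|^\alpha u^p\quad\text{in }\R^N,
\end{equation}
always under the assumptions $0<s<1<m$, $N>sm$, $\alpha>-sm$ and $p>m-1$. The operator is the \emph{fractional $m$-Laplacian}
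$$(-\Delta_m)^su(x)=\mathrm{P.V.}\int_{\R^N}J(u(x)-u(y))K(x-y)\,dy,$$
where $J(t)=|t|^{m-2}t$ and $K(z)=|z|^{-N-sm}$. For $m=2$ it is a multiple of the fractional Laplacian. We set
$$p^*_\alpha=\frac{m(N+\alpha)}{N-sm}-1,\qquad \gamma=\frac{sm+\alpha}{p-m+1}.$$
Thus $p<p^*_\alpha$ if and only if $\gamma>(N-sm)/m$.

Two notions of solution will be used. In double integrals we write $\delta v=v(x)-v(y)$ and $K=K(x-y)$, and we put
$$\A(v,\varphi)=\frac12\iint J(\delta v)\,\delta\varphi\,K\,dx\,dy,\qquad [v]^m=\A(v,v).$$
A function $0\le u\in W^{s,m}_{loc}(\R^N)$ with $\int u^{m-1}(1+|x|)^{-N-sm}<\infty$ is a \emph{weak solution} if $|x|^\alpha u^p\in L^1_{loc}(\R^N)$ and
\begin{equation}\label{weak}
\A(u,\varphi)=\int|x|^\alpha u^p\varphi\qquad\text{for all }\varphi\in C_c^\infty(\R^N).
\end{equation}
Given $X\in C_c^\infty(\R^N\setminus\{0\};\R^N)$ and a small $\tau\in\R$, let $u_\tau=u\circ(\mathrm{id}+\tau X)^{-1}$ and
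\begin{equation}\label{inner}
\I(\tau)=\frac1{2m}\iint\big(|\delta u_\tau|^m-|\delta u|^m\big)K-\frac1{p+1}\int|x|^\alpha\big(u_\tau^{p+1}-u^{p+1}\big).
\end{equation}
A weak solution is \emph{stationary} if $\I'(0)=0$ for every such $X$. This is the customary class when singular solutions of supercritical equations are admitted (see \cite{Pacard}).

\medskip
In the local case $s=1$ with $\alpha=0$, nonexistence below the Sobolev exponent is due to Gidas and Spruck \cite{GS} for $m=2$ and to Serrin and Zou \cite{SZ} for general $m$. For the weighted Laplace equation we refer to \cite{PS} and to the accounts in \cite{BQ,DQ}.

\medskip
In the nonlocal case with $m=2$, the whole range $1<p<p^*_\alpha$ was obtained by Barrios and Quaas \cite{BQ} and by Dai and Qin \cite{DQ}. Both proofs use the Kelvin transform. Recently Li, Lu and Zhang \cite{LLZ} extended the result to systems, by a method that originates in \cite{OAI} (see also \cite{MW}) and relies on the representation of solutions as Riesz potentials. Neither tool exists for $m\ne2$. For that case and $\alpha=0$, the range below the Serrin exponent was treated in \cite{DPQ,Liu}, and Wang and Xie \cite{WX} have just reached the Sobolev exponent $p_0^*$. We know of no result that reaches $p^*_\alpha$ when $m\neq2$ and $\alpha\ne0$. For $\alpha>0$, the range $p_0^*\le p<p^*_\alpha$ cannot be reduced to \cite{WX} by blowing up, since the unweighted equation is no longer subcritical there. Our first result is the following.

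\begin{theorem}\label{Liouville}
Let $m-1<p<p^*_\alpha$.
\begin{itemize}
\item[a)] If $\alpha\le0$, then \eqref{Henon} has no positive weak solution.
\item[b)] If $\alpha>0$, then \eqref{Henon} has no positive stationary weak solution.
\item[c)] In particular, for every $\alpha>-sm$, no positive weak solution is locally Lipschitz in $\R^N\setminus\{0\}$. If $s>\frac12-\frac1m$, none is locally bounded in $\R^N\setminus\{0\}$.
\end{itemize}
\end{theorem}

The condition $s>\frac12-\frac1m$ holds whenever $m\le2$ or $s\ge\frac12$.

\begin{remark}
Let $m=2$. The Liouville theorem of \cite{BQ} is stated for distributional solutions and proved for locally bounded ones. Some restriction is necessary, because a multiple of $|x|^{-\gamma}$ is a distributional solution when $p>(N+\alpha)/(N-2s)$. A locally bounded distributional solution has its right-hand side in $L^{2N/(N+2s)}_{loc}$, so it belongs to $H^s_{loc}$. Hence c) contains that theorem. Part b) adds to it the unbounded stationary solutions.
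\end{remark}

The general scheme of the proof comes from \cite{OAI,MW,LLZ}. One derives a universal local energy bound from a localized Pohozaev identity, controls the cutoff term through the intervals in which lines meet the superlevel sets, and averages over small caps of directions. In those papers the cutoff term is estimated by means of the potential representation. Here this step is replaced by Proposition \ref{key}. We localize the solution by an obstacle problem and deform it by Brock's continuous Steiner symmetrization \cite{Brock} followed by a dilation. That symmetrization is also the tool of \cite{WX}. The deformation only increases the function, which is why it can be applied to supersolutions without any regularity.

\medskip
The second result shows that $p^*_\alpha$ cannot be raised, for any $N$, $s$, $m$ and $\alpha$.

\begin{theorem}\label{existence}
\begin{itemize}
\item[a)] If $p>p^*_\alpha$, a positive multiple of $|x|^{-\gamma}$ is a stationary weak solution of \eqref{Henon}.
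\item[b)] If $p=p^*_\alpha$ and $(1-sm)\alpha<sm(N-1)$, then \eqref{Henon} has a positive, bounded, radial, stationary weak solution with $[u]<\infty$.
\end{itemize}
\end{theorem}

Some comments on these statements are in order.

i) The action of $(-\Delta_m)^s$ on powers is known \cite{BMS,DPQ}. Part b) of Theorem \ref{existence} is known for $m=2$ \cite{BQ} and for $\alpha\le0$ \cite{BMS,MM}. Its condition on $\alpha$ is void when $sm\ge1$.

ii) We do not know whether stationarity can be removed from Theorem \ref{Liouville} b). The question remains open for unbounded solutions, and for bounded ones outside $H^{1/2}_{loc}$ when $s\le\frac12-\frac1m$. The same threshold for $s$ appears in Ortega's Pohozaev identity in bounded domains \cite{Ortega}.

iii) We do not treat $p=p^*_\alpha$ with $(1-sm)\alpha\ge sm(N-1)$. For $m=2$ and $N\ge2$ there is no positive classical solution in that case \cite{LLZ}.

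\medskip
Section 2 contains a criterion for stationarity and the basic local estimates. Theorem \ref{Liouville} is proved in Section 3, and Theorem \ref{existence} in Section 4. A constant is called \emph{universal} if it depends only on $N,s,m,\alpha,p$. The letters $c,C,k$ denote positive universal constants unless something else is said.

\section{Weak solutions and local estimates}

Let $W_c$ be the space of compactly supported functions in $W^{s,m}(\R^N)$. Identity \eqref{weak} extends to bounded $\varphi\in W_c$ by mollification. It then extends to all $\varphi\in W_c$ by truncating $\varphi_\pm$ and using monotone convergence. Taking for $\varphi$ the product of $u$ and a cutoff gives $|x|^\alpha u^{p+1}\in L^1_{loc}(\R^N)$.

By the weak Harnack inequality \cite[Theorem 5.2]{IMS}, the essential infimum of $u^{m-1}$ in $B_{R/4}(x_0)$ is at least $c$ times its mean on $B_R(x_0)\setminus B_{R/2}(x_0)$. So a weak solution $u\not\equiv0$ is locally bounded away from zero, and ``positive'' means the same as ``nontrivial''.

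We put $\bar m=\max\{m,2\}$ and will use the convexity inequality
\begin{equation}\label{convex}
|b|^m-|a|^m-mJ(a)(b-a)\ge c(m,M)\,|b-a|^{\bar m},\qquad |a|,|b|\le M.
\end{equation}

Let $d\nu=\frac12|\delta u|^mK\,dx\,dy$. If $\operatorname{supp}X\subset B_R$, a change of variables in \eqref{inner} shows that $\I'(0)$ exists for every weak solution, and
\begin{equation}\label{first}
\begin{aligned}
\I'(0)={}&\frac1m\iint_{B_R\times B_R}\Gamma_X\,d\nu+\int(\beta\operatorname{div}X+X\cdot\nabla_x\beta)(x,u(x))\,dx\\
&-\frac1{p+1}\int u^{p+1}\operatorname{div}(|x|^\alpha X),
\end{aligned}
\end{equation}
where
\begin{align*}
\Gamma_X(x,y)&=\operatorname{div}X(x)+\operatorname{div}X(y)-(N+sm)\frac{\delta X\cdot(x-y)}{|x-y|^2},\\
\beta(x,t)&=\frac1m\int_{\R^N\setminus B_R}\big(|t-u(y)|^m-u(y)^m\big)K(x-y)\,dy.
\end{align*}

\begin{prop}\label{stat}
Let $u$ be a positive weak solution that is locally bounded in $\R^N\setminus\{0\}$. If $u\in H^{1/2}_{loc}(\R^N\setminus\{0\})$, or if $s>\frac12-\frac1m$, then $u$ is stationary.
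\end{prop}

\begin{proof}
In this proof the constants may depend on $u$ and $X$. Let $\phi_\tau=u_\tau-u\in W_c$. On the support of $X$, the function $u$ lies between two positive constants. Testing \eqref{weak} with $\phi_\tau$ and using Taylor's formula, we get
\begin{equation}\label{breg}
\I(\tau)=\frac1{2m}\iint\big(|\delta u_\tau|^m-|\delta u|^m-mJ(\delta u)\delta\phi_\tau\big)K+O(\|\phi_\tau\|_2^2).
\end{equation}
The integrand is nonnegative and $\tau$ can have either sign. It is therefore enough to prove that $\|\phi_\tau\|_2^2=o(|\tau|)$.

Write $\Delta_hu=u(\cdot+h)-u$. We say that $u$ has order $\sigma\in[0,1)$ if $\|\Delta_hu\|_{L^2(\Omega)}=O(|h|^\sigma)$ as $h\to0$, for each $\Omega\Subset\R^N\setminus\{0\}$. It suffices to check this in the coordinate directions. If $u$ has order $\sigma$, its mollification $\bar u$ at scale $|\tau|$ satisfies
$$\|u-\bar u\|_{L^2(\Omega)}+|\tau|\,\|\nabla\bar u\|_{L^2(\Omega)}=O(|\tau|^\sigma),$$
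and hence $\|\phi_\tau\|_2=O(|\tau|^\sigma)$. If $u\in H^{1/2}_{loc}$, all these quantities are $o(|\tau|^{1/2})$, which settles the first case.

Now let $s>\frac12-\frac1m$, and suppose that $u$ has order $\sigma\le\frac12$. This is true for $\sigma=0$. Since $\I(\tau)=O(|\tau|)$, we have
$$\iint|\delta\phi_\tau|^{\bar m}K\le C|\tau|+C\|\phi_\tau\|_2^2\le C|\tau|^{2\sigma}.$$
Here we used \eqref{convex} and \eqref{breg} for the pairs in a compact neighbourhood of $\operatorname{supp}X$ in $\R^N\setminus\{0\}$. The other pairs contribute at most $C\int|\phi_\tau|^{\bar m}\le C\|\phi_\tau\|_2^2$. The left-hand side is the $\bar m$-th power of the seminorm of $W^{sm/\bar m,\bar m}(\R^N)$. Choose $X=-e_i$ near $\overline\Omega$, so that $\phi_\tau=\Delta_{\tau e_i}u$ there. Then
$$\|\Delta_{\tau e_i}^2u\|_{L^2(\Omega)}\le C\|\Delta_{\tau e_i}\phi_\tau\|_{L^{\bar m}(\R^N)}\le C|\tau|^{(sm+2\sigma)/\bar m}.$$
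Iterating the identity $2\Delta_h=\Delta_{2h}-\Delta_h^2$, we deduce that $u$ has every order $\sigma'<1$ with $\sigma'\le(sm+2\sigma)/\bar m$. Finally,
$$\frac{sm+2\sigma}{\bar m}-\sigma\ge\frac{sm-(\bar m-2)/2}{\bar m}>0.$$
After finitely many steps $u$ has an order larger than $\frac12$, and we are done.
\end{proof}

The next two lemmas hold for all weak solutions.

\begin{lemma}\label{picone}
There is a universal $\vartheta>0$ such that, for all $\Lambda\ge1$,
$$|B_2\cap\{u>\Lambda\}|\le C\Lambda^{-\vartheta},\qquad \int_{|y|>1}\frac{u(y)^{m-1}}{|y|^{N+sm}}\,dy\le C.$$
\end{lemma}

\begin{proof}
Let $0\le\zeta\in C_c^\infty(\R^N)$ and $\varphi=\zeta^m(1+u)^{1-m}$. The discrete Picone inequality \cite[Proposition 4.2]{BF} states that $Z:=|\delta\zeta|^m-J(\delta u)\delta\varphi\ge0$. By \eqref{weak},
$$\int|x|^\alpha u^p\varphi+\frac12\iint ZK=[\zeta]^m.$$
Take first $\zeta=1$ in $B_2$. For $S=B_2\cap\{u>\Lambda\}$ we obtain
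$$c|S|^{1+\alpha_+/N}\le\int_S|x|^\alpha\le C\Lambda^{m-1-p},$$
which is the first bound.

Fix a universal $\Lambda_0$ such that $u\le\Lambda_0$ on at least half of $B_{1/2}$. Take now $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ in $B_{1/2}$. If $x\in B_{1/2}$, $u(x)\le\Lambda_0$ and $|y|>1$, then
$$Z(x,y)\ge(1+\Lambda_0)^{1-m}(u(y)-\Lambda_0)_+^{m-1}.$$
Integrating over these pairs gives the second bound.
\end{proof}

For $1\le R\le2$ and $x\in B_R$ we define
$$g_R(x)=\frac12\int_{B_R}|\delta u|^mK\,dy,\quad E(R)=\int_{B_R}|x|^\alpha u^{p+1},\quad D(R)=E(R)+\int_{B_R}g_R.$$
Given $R$ and $0<\ell\le1$, the notation $a\le b+\Rem_\ell$ means that
\begin{equation}\label{rem}
a\le b+\eps D(R)+C(\eps\ell)^{-k}\qquad\text{for every }\eps\in(0,1),
\end{equation}
with universal $C$ and $k$. We write $a=b+\Rem_\ell$ if $|a-b|\le\Rem_\ell$. Since $\eps$ is free, these remainders are stable under sums and under multiplication by $C\ell^{-k}$. Also $\Rem_{\ell^2}$ and $\Rem_\ell$ have the same meaning.

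\begin{lemma}\label{lower}
We have
\begin{equation}\label{lot}
\int_{B_R}u^m=\Rem_\ell,\qquad\iint_{B_R\times B_R}|x-y|\,d\nu=\Rem_\ell.
\end{equation}
If $0\le\zeta\le1$ is Lipschitz, vanishes outside $B_{R-\ell}$ and satisfies $|\nabla\zeta|\le C/\ell$, then
\begin{equation}\label{nehari}
\int\zeta g_R=\int\zeta|x|^\alpha u^{p+1}+\Rem_\ell,\qquad[\zeta u]^m\le\int\zeta g_R+\Rem_\ell.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<t<1$ and $\Lambda=Ct^{-N/\vartheta}$ with $C$ large. By Lemma \ref{picone}, for each $x\in B_R$ the set $B_R\cap B_t(x)\cap\{u\le\Lambda\}$ has measure at least $ct^N$. Hence $(u(x)-\Lambda)_+^m\le Ct^{sm}g_R(x)$, and
$$\int_{B_R}u^m\le Ct^{sm}D(R)+C\Lambda^m.$$
This proves the first claim. Splitting at $|x-y|=\eps$ bounds the second integral in \eqref{lot} by $\eps D(R)+C\eps^{-sm}\int_{B_R}u^m$, which proves the second.

For \eqref{nehari}, write $\delta(\zeta u)=\zeta(x)\delta u+u(y)\delta\zeta$ and note that
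$$Q:=\iint_{B_R\times B_R}u(y)^m|\delta\zeta|^mK\le C\ell^{-m}\int_{B_R}u^m.$$
The pairs in $B_R\times B_R$ contribute $\int\zeta g_R$ to $\A(u,\zeta u)$ and $\int\zeta^mg_R$ to $[\zeta u]^m$, up to errors bounded by $C(D(R)^{1-1/m}Q^{1/m}+Q)=\Rem_\ell$. If $x\in B_{R-\ell}$ and $y\notin B_R$, then
\begin{equation}\label{far}
|x-y|\ge\ell|y|/2.
\end{equation}
So, by Lemma \ref{picone}, the other pairs contribute at most $C\ell^{-k}\int_{B_R}(u^m+u)=\Rem_\ell$ to either quantity. We conclude by \eqref{weak} and $\zeta^m\le\zeta$.
\end{proof}

\section{The Liouville theorem}

We will prove that $E(1)$ has a universal bound, and Theorem \ref{Liouville} will follow by scaling. We work in the space
$$\D=\{v\in L^{m^*}(\R^N):[v]<\infty\},\qquad m^*=\frac{Nm}{N-sm}.$$
With the norm $[\,\cdot\,]$ it is a uniformly convex Banach space, continuously embedded in $L^{m^*}$. If $v\in\D$ and $\chi\in C_c^\infty$ equals one near the origin, then $\chi(\cdot/n)v\to v$ in $\D$ (see \cite{BGV}).

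\subsection{Expansion of the level sets}
In the next lemma, $e^{-\tau}A^\tau$ is the continuous symmetrization of $A$ introduced by Brock \cite{Brock}. We include the construction in the form that we need. Sets are identified up to null sets.

\begin{lemma}\label{flow}
For each $\tau>0$ there is a map $A\mapsto A^\tau$ on the measurable subsets of $\R$ of finite measure with the following properties.
\begin{itemize}
\item[(a)] $A\subset A^\tau$ and $|A^\tau|=e^\tau|A|$. If $A\subset B$, then $A^\tau\subset B^\tau$.
\item[(b)] Almost every point of $A^\tau$ lies in an interval $I$ with $|A\cap I|>e^{-2\tau}|I|$.
\item[(c)] If $h\ge0$ is bounded, even and nonincreasing in $[0,\infty)$, then
$$\int_{A^\tau}h\ge e^\tau\int_Ah(e^\tau t)\,dt.$$
\item[(d)] If in addition $h$ is integrable, then
$$\int_{A^\tau}\int_{\R\setminus B^\tau}h(t-t')\,dt'dt\le e^{2\tau}\int_A\int_{\R\setminus B}h(e^\tau(t-t'))\,dt'dt.$$
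\end{itemize}
\end{lemma}

\begin{proof}
Let first $A$ be a finite union of compact intervals. Dilate each component about its own midpoint by the factor $e^\tau$. When components touch, merge them and continue in the same way with the new components. Nested intervals remain nested under this rule, so (a) holds. Each component $I$ of $A^\tau$ satisfies $|A\cap I|=e^{-\tau}|I|$.

Between merging times, the components of $e^{-\tau}A^\tau$ and $e^{-\tau}B^\tau$ keep their lengths, while their midpoints approach each other and the origin. Convolutions of even functions that are nonincreasing in $[0,\infty)$ have the same two properties. Hence $\int_Ih$ does not decrease when the midpoint of $I$ approaches the origin, and $\int_I\int_{I'}h(t-t')$ does not decrease when the two midpoints approach each other. Therefore
$$\int_{e^{-\tau}A^\tau}h\ge\int_Ah,\qquad\int_{e^{-\tau}A^\tau}\int_{e^{-\tau}B^\tau}h(t-t')\ge\int_A\int_Bh(t-t').$$
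Subtract the second inequality from $|A|\int_\R h$. Then replace $h$ by $h(e^\tau\cdot)$ in both and change variables. This gives (c) and (d).

By (a), applied to $A\cup B$,
\begin{equation}\label{contr}
|A^\tau\setminus B^\tau|\le|(A\cup B)^\tau|-|B^\tau|=e^\tau|A\setminus B|.
\end{equation}
So the map extends by continuity in measure to all sets of finite measure, and (a), (c), (d) and \eqref{contr} persist. For (b), let $A_n\to A$ be finite unions of intervals, and let $\mathcal M$ be the uncentered maximal operator. Then
$$A_n^\tau\subset\{\mathcal M1_A>e^{-2\tau}\}\cup\{\mathcal M1_{A_n\setminus A}\ge e^{-\tau}-e^{-2\tau}\}.$$
The measure of the last set tends to zero by the weak $(1,1)$ inequality.
\end{proof}

Fix $\omega\in\mathbb S^{N-1}$. For $A\subset\R^N$ of finite measure, define $A^\tau$ by applying Lemma \ref{flow} on each line parallel to $\omega$, with the coordinate $t=x\cdot\omega$. Approximating $A$ by finite unions of boxes and using \eqref{contr}, we see that $A^\tau$ can be chosen measurable. For $0\le w\in\D$, property (a) allows us to define $w^\tau$ by $\{w^\tau>\lambda\}=\{w>\lambda\}^\tau$ for $\lambda>0$. Then
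\begin{equation}\label{wtau}
w\le w^\tau\le\|w\|_\infty,\qquad\int(w^\tau)^{m^*}=e^\tau\int w^{m^*}.
\end{equation}

To estimate the energy, note that $[w]^m=\iint(\delta w)_+^mK$ and
$$(\delta w)_+^m=m(m-1)\iint_{0<\mu<\lambda}(\lambda-\mu)^{m-2}\,1_{\{w(x)>\lambda\}}1_{\{w(y)\le\mu\}}\,d\mu\,d\lambda.$$
Apply (d) on each pair of lines to the kernel $\min\{K,j\}$, and let $j\to\infty$. With $z=x-y$ we find
$$[w^\tau]^m\le\frac{e^{2\tau}}2\iint|\delta w|^mK\big(z+(e^\tau-1)(z\cdot\omega)\omega\big).$$
Thus $w^\tau\in\D$. Expanding in $\tau$ gives
\begin{equation}\label{energy}
\frac{[w^\tau]^m-[w]^m}m\le\tau\,\mathcal T_\omega(w)+O(\tau^2),
\end{equation}
where
$$\mathcal T_\omega(w)=\frac1{2m}\iint\kappa_\omega|\delta w|^mK,\qquad\kappa_\omega=2-(N+sm)\frac{((x-y)\cdot\omega)^2}{|x-y|^2}.$$

\subsection{A directional inequality}
Let $u$ be a weak solution, which we take Borel measurable. Let $B\subset B_2$ be an open ball and $\Lambda\ge1$. We denote by $G_\omega$ the set of $x\in B$ such that each of the two half-lines $x\pm\R_+\omega$ meets $B\cap\{u\le\Lambda\}$ in a set of positive length.

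If $B_t(x)\subset B$ and $x\notin G_\omega$, then $u>\Lambda$ almost everywhere on a segment of length $t$ that starts at $x$ in one of the directions $\pm\omega$. Let $\mathbb P$ be the uniform probability on $\mathbb S^{N-1}$. Polar coordinates and Lemma \ref{picone} give
\begin{equation}\label{bad}
\mathbb P\{\omega:x\notin G_\omega\}\le Ct^{-N}\Lambda^{-\vartheta}\qquad\text{if }B_t(x)\subset B.
\end{equation}
Finally we put
$$h_\omega(x)=\begin{cases}|x|^\alpha\Big(1+\alpha\dfrac{(x\cdot\omega)^2}{|x|^2}\Big),&\alpha\le0,\\[2mm] \inf_{y\in B}|y|^\alpha,&\alpha>0.\end{cases}$$

\begin{prop}\label{key}
Let $0\le\zeta\le1$ be Lipschitz with compact support and $\zeta=1$ in $B$. Then, for every $\omega\in\mathbb S^{N-1}$,
\begin{equation}\label{keyineq}
\int_{G_\omega}h_\omega\frac{(u^{p+1}-\Lambda^{p+1})_+}{p+1}\le\frac1m\iint_{B\times B}\kappa_\omega\,d\nu+C\big([\zeta u]^m-\nu(B\times B)\big).
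\end{equation}
\end{prop}

\begin{proof}
If $\alpha>0$, let $h$ be the constant $h_\omega$. If $\alpha\le0$, let $h=(j^{-1}+|x|^2)^{\alpha/2}$ with $j\in\mathbb N$. In both cases $h$ is smooth, bounded and radially nonincreasing, and $h\le|x|^\alpha$ in $B$.

\emph{Step 1. Truncation.} Fix $M>\Lambda$. Let $v=T(u)$, where $T(0)=0$ and $T'(t)^{m-1}=\min\{1,(M+1-t)_+\}$. Then $v\le M+1$, and $v=u$ on $\{v\le M\}=\{u\le M\}$. Since $T$ is concave,
$$T'(a)^{m-1}J(a-b)\le J(T(a)-T(b))\le T'(b)^{m-1}J(a-b)\qquad\text{for }a\ge b\ge0.$$
Consequently, for bounded $0\le\varphi\in W_c$,
\begin{equation}\label{super}
\A(v,\varphi)\ge\A\big(u,T'(u)^{m-1}\varphi\big)\ge\int_{\{v\le M\}}|x|^\alpha v^p\varphi.
\end{equation}

\emph{Step 2. An obstacle problem.} Let $w$ be the minimizer of $[\,\cdot\,]$ among the functions of $\D$ that lie above $\zeta v$. Then $[w]\le[\zeta v]$, and $\A(w,\varphi)\ge0$ for $0\le\varphi\in\D$.

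We claim that $w\le v$. For large $n$, let $w_n$ be the minimizer under the additional constraint of vanishing outside $B_n$. Truncation shows that $w_n\le M+1$. Put $\xi=(w_n-v)_+\in W_c$. Since $w_n-\xi$ is admissible, $\A(w_n,\xi)\le0\le\A(v,\xi)$. On the other hand, $(J(\delta w_n)-J(\delta v))\delta\xi$ is positive wherever $\delta\xi\ne0$. So $\xi$ is constant, and hence zero. Comparing $w_n$ with cutoffs of $w$ shows that $(w_n)$ is a minimizing sequence for the original problem. By uniform convexity $w_n\to w$, and the claim follows.

In particular $w=v$ in $B$. Let $0\le\varphi\in\D$ be bounded, and let $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$. Then
$$\A(w,\varphi)\ge\A(w,\chi\varphi)\ge\A(v,\chi\varphi).$$
The second inequality holds because $w=v$ in $B$ and $w\le v$ outside. Using \eqref{super} and letting $\chi\uparrow1_B$, we obtain
\begin{equation}\label{superw}
\A(w,\varphi)\ge\int_{B\cap\{w\le M\}}h\,w^p\varphi.
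\end{equation}

\emph{Step 3. The increment is small outside a set of measure $o(\tau)$.} In this step the constants may depend on everything except $\tau$. Let $\varphi_\tau=w^\tau-w\ge0$. By \eqref{convex} and \eqref{energy},
\begin{equation}\label{gain}
\A(w,\varphi_\tau)+c\iint|\delta\varphi_\tau|^{\bar m}K\le\tau\,\mathcal T_\omega(w)+O(\tau^2).
\end{equation}
The first term is nonnegative, so the double integral is $O(\tau)$.

Fix $\eps\in(0,1)$ and let $S_\tau=\{\varphi_\tau>\eps\}$. By \eqref{wtau},
$$\int\varphi_\tau^{m^*}\le\int\big((w^\tau)^{m^*}-w^{m^*}\big)=O(\tau),$$
so $|\{\varphi_\tau>\eps/2\}|\le C\tau$. For $x\in S_\tau$ we then have $\varphi_\tau\le\eps/2$ on at least half of the ball of measure $2C\tau$ centered at $x$. This gives $\int|\delta\varphi_\tau|^{\bar m}K\,dy\ge c\tau^{-sm/N}$. Integrating over $S_\tau$,
$$|S_\tau|\le C\tau^{1+sm/N}=o(\tau).$$

Let $A_\lambda=\{w>\lambda\}$. Then $\varphi_\tau=\int_0^\infty1_{A_\lambda^\tau\setminus A_\lambda}\,d\lambda$, and $\lambda-\eps\le w\le\lambda$ at the points of $A_\lambda^\tau\setminus A_\lambda$ outside $S_\tau$. From \eqref{superw} and \eqref{gain} we conclude that
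\begin{equation}\label{liminf}
\mathcal T_\omega(w)\ge\limsup_{\tau\to0^+}\int_\Lambda^M(\lambda-\eps)^p\,\frac1\tau\int_{B\cap(A_\lambda^\tau\setminus A_\lambda)}h\,dx\,d\lambda.
\end{equation}

\emph{Step 4. The measure added on one line.} Fix $\lambda\in(\Lambda,M)$, so that $B\cap A_\lambda=B\cap\{u>\lambda\}$. Fix also a line parallel to $\omega$, outside a null set of lines, and identify sets and functions with their restrictions to it. Let $U=B\cap\{u>\Lambda\}$, and let $a<b$ be points of $B$ at which $U$ has density zero. As $U$ is bounded, the supremum of $|U\cap I|/|I|$ over the intervals $I$ containing $a$ or $b$ is less than one.

Put $A=A_\lambda\cap(a,b)\subset U$. By Lemma \ref{flow} (b), $A^\tau\subset(a,b)$ for small $\tau$. By (a), it follows that $A^\tau\setminus A\subset B\cap(A_\lambda^\tau\setminus A_\lambda)$. Now (c) gives
$$\liminf_{\tau\to0^+}\frac1\tau\int_{B\cap(A_\lambda^\tau\setminus A_\lambda)}h\,dt\ge\lim_{\tau\to0^+}\int_A\frac{e^\tau h(e^\tau t)-h(t)}\tau\,dt=\int_A(h+th')\,dt.$$
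If the line meets $G_\omega$, the Lebesgue density theorem allows us to let $(a,b)$ increase to $G_\omega$. So $A$ can be replaced by $G_\omega\cap\{u>\lambda\}$ in the last integral. The resulting inequality is trivial if the line does not meet $G_\omega$.

\emph{Step 5. Conclusion.} The integrand in \eqref{liminf} is nonnegative. We apply Fatou's lemma along a sequence $\tau\to0$, with respect to $\lambda$ and to the line, and then let $\eps\to0$:
$$\int_\Lambda^M\lambda^p\int_{G_\omega\cap\{u>\lambda\}}\big(h+(x\cdot\omega)\partial_\omega h\big)\,dx\,d\lambda\le\mathcal T_\omega(w).$$
Since $w=v$ in $B$, $[w]\le[\zeta v]$ and $|\kappa_\omega|$ has a universal bound,
$$\mathcal T_\omega(w)\le\frac1{2m}\iint_{B\times B}\kappa_\omega|\delta v|^mK+C\Big([\zeta v]^m-\frac12\iint_{B\times B}|\delta v|^mK\Big).$$
Let $M\to\infty$ and, if $\alpha\le0$, $j\to\infty$. Then $v\to u$ in $W^{s,m}_{loc}$. Also $h+(x\cdot\omega)\partial_\omega h$ tends to $h_\omega$ and is bounded in absolute value by $C|x|^\alpha$ in $B$. Dominated convergence gives \eqref{keyineq}.
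\end{proof}

\subsection{The energy bound}
From now on $p<p^*_\alpha$, which means that
$$c_0:=\frac{N+\alpha}{p+1}-\frac{N-sm}m>0.$$
In the next two propositions $1\le r<R\le2$ and $\ell=(R-r)/4$.

\begin{prop}\label{hardy}
If $\alpha\le0$, there is a universal $\theta\in(0,1)$ such that every weak solution satisfies $E(r)\le\theta E(R)+\Rem_\ell$.
\end{prop}

\begin{proof}
Take $B=B_{r+\ell}$ and a cutoff $\zeta$ equal to one in $B$, vanishing outside $B_{r+2\ell}$, with $|\nabla\zeta|\le C/\ell$. Take also a cutoff $\zeta_1$ of the same kind between $B_r$ and $B_{r+\ell/2}$. Lemma \ref{lower} gives
$$\nu(B\times B)\le[\zeta u]^m\le E(R)+\Rem_\ell$$
and
$$E(r)\le\int\zeta_1g_R+\Rem_\ell\le\nu(B\times B)+\Rem_\ell.$$
In the last step we used \eqref{lot} for the pairs with $\zeta_1(x)\ne0$ and $y\notin B$, which satisfy $|x-y|\ge\ell/2$.

We average \eqref{keyineq} over $\omega$. The means of $\kappa_\omega$ and $h_\omega$ are $(N-sm)/N$ and $(N+\alpha)|x|^\alpha/N$. So the mean of the right-hand side is at most
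$$\frac{N-sm}{Nm}E(r)+C(E(R)-E(r))+\Rem_\ell.$$
By \eqref{bad} with $t=\ell$, for $x\in B_r$, the mean of the left-hand side is at least
$$\frac{N+\alpha}{N(p+1)}E(r)-C(E(R)-E(r))-C\ell^{-N}\Lambda^{-\vartheta}E(R)-C\Lambda^{p+1}.$$
With $\Lambda=C(\eps\ell^N)^{-1/\vartheta}$, the last two terms are of the form allowed in \eqref{rem}. Hence $c_0E(r)\le C(E(R)-E(r))+\Rem_\ell$, and we may take $\theta=C/(C+c_0)$.
\end{proof}

\begin{prop}\label{henon}
If $\alpha>0$, every stationary weak solution satisfies $E(r)\le\Rem_\ell$.
\end{prop}

\begin{proof}
\emph{Step 1. The Pohozaev identity.} Let $\eta$ be smooth, radial and nonincreasing, equal to one in $B_r$ and to zero outside $B_{r+\ell}$, with $|D^i\eta|\le C\ell^{-i}$ for $i=1,2$. Put $X=\eta x$, $\psi=-x\cdot\nabla\eta\ge0$ and $\hat x=x/|x|$.

The fields $(1-\eta(nx))X$ vanish near the origin and are uniformly Lipschitz. By stationarity and dominated convergence, the right-hand side of \eqref{first} also vanishes for $X$. We have $DX=\eta\,\mathrm{Id}-\psi\,\hat x\otimes\hat x$, and therefore
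\begin{gather*}
\operatorname{div}(|x|^\alpha X)=\big((N+\alpha)\eta-\psi\big)|x|^\alpha,\\
\big|\Gamma_X-(N-sm)\eta(x)+\psi(x)\kappa_{\hat x}\big|\le C\ell^{-2}|x-y|.
\end{gather*}
By \eqref{far} and Lemma \ref{picone}, $|\beta|+|\nabla_x\beta|\le C\ell^{-k}(t^m+t)$ for $x\in B_{R-\ell}$ and $t\ge0$. Using \eqref{lot}, and \eqref{nehari} with $\zeta=\eta$, we arrive at
\begin{equation}\label{poho}
c_0\int\eta|x|^\alpha u^{p+1}=\int\psi P+\Rem_\ell,
\end{equation}
where
$$P(x)=\frac{|x|^\alpha u^{p+1}}{p+1}-\frac1{2m}\int_{B_R}\kappa_{\hat x}|\delta u|^mK\,dy.$$
It remains to show that $\int\psi P\le\Rem_\ell$. Let $f=|x|^\alpha u^{p+1}+g_R$, so that $|P|\le Cf$ and $\int_{B_R}f=D(R)$.

\emph{Step 2. Small balls.} Let $x_0\in\operatorname{supp}\psi$ and $0<\rho\le\ell$. Put $B=B_\rho(x_0)$ and $B^\pm=B_{\rho\pm\rho^2}(x_0)$. These balls lie in $B_{R-\ell}\setminus B_{1/2}$. Let $\zeta$ be a cutoff equal to one in $B$ and to zero outside $B^+$, with $|\nabla\zeta|\le C\rho^{-2}$. Points of $B^-$ are at distance at least $\rho^2$ from the complement of $B$. So Lemma \ref{lower} gives
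$$\nu\big(B\times(B_R\setminus B)\big)\le\int_{B\setminus B^-}g_R+\Rem_\rho,\qquad[\zeta u]^m\le\int_{B^+}g_R+\Rem_\rho.$$
If $|\omega-\hat x_0|\le\rho$ and $x\in B$, then $|\kappa_\omega-\kappa_{\hat x}|\le C\rho$. For these directions the right-hand side of \eqref{keyineq} is thus at most
$$\frac1m\iint_{B\times B_R}\kappa_{\hat x}\,d\nu+C\rho\int_Bf+C\int_{B^+\setminus B^-}f+\Rem_\rho.$$

The cap $\{|\omega-\hat x_0|\le\rho\}$ has probability at least $c\rho^{N-1}$. Choose $\Lambda=\rho^{-3N/\vartheta}$. By \eqref{bad} with $t=\rho^2$, each $x\in B^-$ belongs to $G_\omega$ for all $\omega$ in the cap except a fraction at most $C\rho$. Moreover $h_\omega\ge(1-C\rho)|x|^\alpha$ in $B$. So the mean of the left-hand side of \eqref{keyineq} over the cap is at least
$$\int_B\frac{|x|^\alpha u^{p+1}}{p+1}-C\rho\int_Bf-\int_{B\setminus B^-}f-C\Lambda^{p+1}.$$
Combining the two bounds, we get, uniformly in $x_0$,
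\begin{equation}\label{local}
\int_BP\le C\rho\int_Bf+C\int_{B^+\setminus B^-}f+\Rem_\rho.
\end{equation}

\emph{Step 3. Integration over the centers.} Multiply \eqref{local} by $\psi(x_0)/|B_\rho|$ and integrate in $x_0$. Since $\psi\le C/\ell$ and $|B^+\setminus B^-|\le C\rho|B_\rho|$, the right-hand side becomes at most $C\rho\ell^{-1}D(R)+\Rem_\rho$. The left-hand side becomes $\int\psi_\rho P$, where $\psi_\rho(x)$ is the mean of $\psi$ on $B_\rho(x)$. As $|\psi_\rho-\psi|\le C\rho\ell^{-2}$,
$$\int\psi P\le C\rho\ell^{-2}D(R)+\Rem_\rho.$$
The choice $\rho=c\,\eps\ell^2$ shows that $\int\psi P\le\Rem_\ell$. By \eqref{poho}, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Liouville}]
Let $u$ be a weak solution, stationary if $\alpha>0$. By Propositions \ref{hardy} and \ref{henon}, $E(r)\le\theta E(R)+\Rem_\ell$ with a universal $\theta\in(0,1)$. By \eqref{nehari}, $D(r)\le2E(R)+\Rem_\ell$.

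Let $H=E+\frac{1-\theta}4D$, which is bounded on $[1,2]$. Fixing a small universal $\eps$ in \eqref{rem}, we obtain
$$H(r)\le\frac{1+\theta}2H(R)+C(R-r)^{-k},\qquad1\le r<R\le2.$$
We iterate along the radii $2-b^n$, $n\geq0$, where $b\in(0,1)$ satisfies $b^k>(1+\theta)/2$. This gives $E(1)\le C$.

For $\lambda>0$, the function $\lambda^\gamma u(\lambda x)$ is again a weak solution, and it is stationary if $u$ is. Applying the bound to it yields
$$\int_{B_\lambda}|x|^\alpha u^{p+1}\le C\lambda^{N+\alpha-\gamma(p+1)}=C\lambda^{N-sm-m\gamma}.$$
The exponent is negative because $p<p^*_\alpha$. Letting $\lambda\to\infty$ we get $u\equiv0$, which proves a) and b). Part c) follows from them and Proposition \ref{stat}.
\end{proof}

\section{Sharpness of the exponent and existence of a bubble}

\subsection{Supercritical exponents}

\begin{proof}[Proof of Theorem \ref{existence} a)]
Here $0<\gamma<(N-sm)/m$. For $U=|x|^{-\gamma}$, scaling gives $\int|\delta U|^mK\,dy=C|x|^{-m\gamma-sm}$, which is locally integrable. So $U\in W^{s,m}_{loc}(\R^N)$.

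The distribution $\varphi\mapsto\A(U,\varphi)$ is invariant under $O(N)$. It is homogeneous of degree $-(m-1)\gamma-sm=\alpha-p\gamma>-N$. Hence it equals $a|x|^{\alpha-p\gamma}$ for some $a\in\R$. Testing with a nonzero, radially nonincreasing $\varphi\ge0$ shows that $a>0$. Then $a^{1/(p-m+1)}U$ is a weak solution. It is smooth away from the origin, so it is stationary by Proposition \ref{stat}.
\end{proof}

\subsection{The critical exponent}
As in \cite{BQ}, the restriction on $\alpha$ says that the problem is subcritical in dimension one. Indeed, let $q=p^*_\alpha+1>m$. Then $(1-sm)\alpha<sm(N-1)$ is equivalent to $(1-sm)q<m$, and in that case $W^{s,m}(1,2)$ is compactly embedded in $L^q(1,2)$.

\begin{proof}[Proof of Theorem \ref{existence} b)]
Let $\|\cdot\|$ be the norm of $L^q(|x|^\alpha dx)$ and $\Omega_j=\{2^j<|x|<2^{j+1}\}$ for $j\in\mathbb Z$. For radial $v\in\D$ put
$$a_j=\int_{\Omega_j}|x|^\alpha|v|^q,\qquad b_j=\iint_{\Omega_j\times\Omega_j}|\delta v|^mK+\int_{\Omega_j}\frac{|v|^m}{|x|^{sm}}.$$
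For $r,r'\in(1,2)$, the mean of $K(r\omega-r'\omega')$ over $\omega'$ is at least $c|r-r'|^{-1-sm}$. So $b_0$ controls the $m$-th power of the $W^{s,m}(1,2)$ norm of the profile of $v$, and $a_0^{m/q}\le Cb_0$. The scaling $v\mapsto2^{j\gamma}v(2^j\cdot)$, where now $\gamma=(N-sm)/m$, preserves $[v]$ and $\|v\|$. It gives $a_j^{m/q}\le Cb_j$ for all $j$. By the Hardy inequality $\int|v|^m|x|^{-sm}\le C[v]^m$ (see \cite{FS}), $\sum_jb_j\le C[v]^m$. Therefore
\begin{equation}\label{refined}
\|v\|^q\le C\big(\sup_ja_j\big)^{1-m/q}[v]^m\le C[v]^q.
\end{equation}

\emph{Existence.} By \eqref{refined}, $S=\inf\{[v]^m:v\in\D\text{ radial},\ \|v\|=1\}$ is positive. Take a nonnegative minimizing sequence $(v_n)$. By \eqref{refined} and scaling we may assume that $a_0(v_n)\ge c$. A subsequence converges weakly and almost everywhere to some $v$, and $v\ne0$ by the compact embedding. With $t=\|v\|^q\in(0,1]$, the Brezis--Lieb lemma \cite{BL} gives
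$$S=[v]^m+\lim_n[v_n-v]^m\ge S\big(t^{m/q}+(1-t)^{m/q}\big).$$
Hence $t=1$ and $v$ is a minimizer.

By minimality, $u=S^{1/(q-m)}v$ satisfies \eqref{weak} for all radial $\varphi\in\D$, and $\I'(0)=0$ for all radial fields $X$. Both conditions are linear in the test object and invariant under $O(N)$. Averaging $\varphi$ and $X$ over $O(N)$ shows that $u$ is a stationary weak solution. It is nontrivial, and hence positive.

\emph{Boundedness.} For $L>0$ let $L_j=(2-2^{-j})L$ and $Y_j=\|(u-L_j)_+\|$. On $\{u>L_{j+1}\}$ we have $u\le2^{j+2}(u-L_j)$. Thus
$$SY_{j+1}^m\le[(u-L_{j+1})_+]^m\le\A\big(u,(u-L_{j+1})_+\big)\le2^{(j+2)p}\,Y_j^q.$$
Since $q>m$, this recursion forces $Y_j\to0$ provided $Y_0$ is small, which is the case for large $L$. Therefore $u\le2L$.
\end{proof}

\end{document}
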